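\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{notat}{Notation}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\LL{\mathbb{L}}
\newcommand\one{\mathbf{1}}
\newcommand\p{\mathfrak{p}}
\newcommand\PP{\mathfrak{P}}
\newcommand\q{\mathfrak{q}}
\newcommand\A{\mathcal{A}}
\newcommand\B{\mathcal{B}}
\newcommand\N{\mathcal{N}}
\newcommand\che{\mathrm{Chow}^{\mathrm{eff}}}
\newcommand\chb{\mathrm{Chow}^{\mathrm{bir}}}
\newcommand\dme{DM^{\mathrm{eff}}_{gm}}
\newcommand\dmb{DM^{\mathrm{bir}}_{gm}}
\DeclareMathOperator\Lat{Lat}
\DeclareMathOperator\Perm{Perm}
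\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Ann{Ann}
\newcommand\dr{\operatorname{det}_{\rho}}

\begin{document}

\title{Effective motives with integral coefficients: birational motives that do not lift, the Lefschetz motive as a zero divisor, and bounded $t$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be a number field, or any Hilbertian field. We prove that the quotient of the category of integral effective Chow motives over $k$ by the multiples of the Lefschetz motive $\LL$ is not idempotent complete. More precisely, there are birational motives that do not come from effective ones even in the Grothendieck group. In characteristic zero we deduce that $K_{-1}$ of Voevodsky's category $\dme(k)$ is not finitely generated; hence this category has no bounded $t$-structure at all.

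We also prove that $[\LL]$ is a zero divisor in the Grothendieck ring of effective Chow motives with coefficients in $\Z[i]$, or in any ring of integers in which $2$ ramifies. So this ring does not embed into the Grothendieck ring of all Chow motives.

The examples come from a toric fourfold and from cyclic cubic surfaces. They are detected by a parity property of permutation lattices over the quaternion group.
\end{abstract}

\tableofcontents

\section*{Introduction}

This paper concerns the two standard operations on effective motives: inverting the Lefschetz motive $\LL$, and killing it. We show that with integral coefficients both behave differently from what is conjectured with rational ones.

For the Grothendieck ring of varieties in characteristic zero the corresponding questions have been answered. Larsen and Lunts \cite{ll} identified its quotient by the class of the affine line with the ring of stable birational types, and Borisov \cite{bor} proved that this class is a zero divisor. That ring maps to the Grothendieck ring of the category $\che$ of effective Chow motives \cite{gs}. The counterpart of stable birational types is the category $\chb$ of birational motives of Kahn and Sujatha \cite{ks1}. It is obtained from $\che$ by killing the morphisms that factor through multiples of $\LL$ and then adding images of idempotents. Three questions arise.
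\begin{enumerate}
\item[(A)] Does every birational motive come from an effective one, or at least, is $K_0(\che)\to K_0(\chb)$ surjective?
\item[(B)] Is multiplication by $[\LL]$ injective on $K_0(\che)$? Equivalently, does the full embedding $\che\subset \mathrm{Chow}$ induce an injection on $K_0$?
\item[(C)] Does $K_{-1}(\dme)$ vanish? By a theorem of Antieau, Gepner and Heller \cite{agh}, this is necessary for the existence of a bounded $t$-structure on $\dme$.
\end{enumerate}

With rational coefficients all three answers are expected to be positive. For (A) and (B) this follows from the finite-dimensionality conjecture of \cite{kim}, which makes $\che$ a Krull--Schmidt category. For (C) it follows from the existence of the motivic $t$-structure; Sosnilo \cite{sos} has identified the negative $K$-groups of $\dme$ with those of $\che$.

With integral coefficients cancellation is known to fail; see \cite{lss} for recent examples given by Severi--Brauer varieties and curves of genus one. Those examples are stable isomorphisms inside $\che$, so they produce no element of the kernel in (B). Voevodsky proved that $\dme$ has no \emph{reasonable} $t$-structure if there is a conic without points over the base field (Proposition 4.3.8 of \cite{voe}). Here reasonable means compatible with the Tate twist and with the expected bounds for motives of affine varieties, so other bounded $t$-structures were not excluded. We know of no earlier negative answer to (A), (B), or (C).

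Our results are as follows. Let the base field $k$ be Hilbertian (for instance, a number field), and let the coefficient ring $R$ be the ring of integers of a number field.
\begin{enumerate}
\item \emph{The answer to (A) is negative for every $R$, in particular for $R=\Z$; the cokernel is not finitely generated} (Theorem \ref{tmain}).
\item \emph{The answer to (B) is negative whenever $2$ ramifies in $R$; the annihilator of $[\LL]$ is not a finitely generated group} (Theorem \ref{tmain}). Over suitable number fields it contains a non-zero difference of two Artin motives.
\item \emph{The answer to (C) is negative for $R=\Z$ and $\operatorname{char}k=0$. Hence $\dme(k)$ has no bounded $t$-structure} (Theorem \ref{tdm}).
\end{enumerate}
We do not settle (B) for $R=\Z$, and we prove nothing for rational coefficients or for algebraically closed fields; see Remark \ref{rlim}.

The method is to attach to a motive the Galois lattice of its curve classes. For a multiple of $\LL$ this is a summand of a permutation lattice. Let $\chi$ be the two-dimensional irreducible representation of the quaternion group. It occurs in such a lattice with even multiplicity, even after $2$-adic completion, and the determinant of an automorphism on the multiplicity space is a square modulo $2$. Neither statement holds for the Hurwitz order of quaternions, once the scalars are suitably extended. We realize this order on a variety whose reduced birational motive is killed by $8$. On that motive, idempotents and units modulo $8$ become actual idempotents and automorphisms.

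Several ingredients are taken from earlier work. The Picard lattice modulo permutation lattices is the classical birational invariant of Manin and Voskresenski\u\i; see \cite{cs}, and \cite{gil} for its relation to motives of surfaces. The product of the quaternion group with a group of order $3$ is Serre's example of a group having a rational character that is not a virtual permutation character (\cite{ser}, \S13.1). Our determinant invariant follows Fr\"ohlich's description of class groups of orders by reduced norms (\cite{cr}, \S49), and class groups were used to produce zero divisors in \cite{poo}. The passage from a birational automorphism to a class killed by $\LL$ is a linear version of the invariant of Lin and Shinder \cite{ls}. It rests on a lemma of Heller \cite{hel}, which was applied to Chow motives in \cite{lss}.

{\bf A warning on Grothendieck groups.} For an additive category, $K_0$ is always formed using direct sums only. This applies to categories of lattices too: short exact sequences impose no relations. Thus $[X]=[Y]$ means that $X\oplus Z\cong Y\oplus Z$ for some $Z$.

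The paper is organized as follows.

In \S\ref{slat} we construct two invariants of Galois lattices. No geometry is used there.

In \S\ref{smot} we construct the varieties we need and answer (A) and (B). This section is valid in any characteristic.

In \S\ref{sdm} we pass to Voevodsky's motives by means of the Chow weight structure, and answer (C).

\begin{notat}
$k$ is a field, $\bar k$ is an algebraic closure, and $\Gamma=\operatorname{Aut}(\bar k/k)$. For a $k$-variety $X$ we write $\bar X=X_{\bar k}$.

$E$ is a number field (possibly $\Q$), and $R$ is its ring of integers. We fix a prime $\p$ of $R$ above $2$, which is chosen to be ramified over $2$ if such a prime exists. $R_\p$ and $E_\p$ are the completions.

If $\B$ is a full additive subcategory of an additive category $\A$, then $\A/\B$ has the same objects as $\A$, and its morphisms are taken modulo those that factor through objects of $\B$.

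$\che_R$ is the idempotent complete category of effective Chow motives over $k$ with coefficients in $R$. Motives are covariant: $\Hom(M(X),M(Y))=CH_{\dim X}(X\times Y)\otimes R$ for smooth projective $X,Y$ with $X$ connected. We have $M(\mathbb{P}^1)=\one\oplus\LL$. The functor $\LL\otimes-$ is fully faithful, so its essential image $\LL\che_R$ is closed under direct summands. $\chb_R$ is the idempotent completion of $\che_R/\LL\che_R$. An \emph{Artin motive} is a summand of the motive of a finite \'etale $k$-scheme.

For $O=R$ or $R_\p$, $\Lat(O)$ is the category of finitely generated projective $O$-modules with an action of $\Gamma$ that has open kernel. $\Perm(O)\subset\Lat(O)$ consists of the direct summands of permutation lattices. For $\Lambda\in\Lat(R)$ we put $\Lambda_\p=R_\p\otimes_R\Lambda$. The Krull--Schmidt theorem holds in $\Lat(R_\p)$.

$Q_8$ is the quaternion group, $z$ is its unique element of order $2$, and $\chi$ is its irreducible representation of dimension $2$. This is the only irreducible representation on which $z$ acts non-trivially. It has even multiplicity in every representation defined over $\Q$. The letter $\omega$ denotes a primitive cube root of unity.
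\end{notat}

\section{Two invariants of Galois lattices}\label{slat}

In \S\ref{sprel} we recall Heller's lemma and choose an auxiliary cyclotomic field. In \S\ref{sinv} we prove the parity property of permutation lattices and derive our invariants from it.

\subsection{Preliminary lemmas}\label{sprel}

The first lemma is a form of Theorem 2.2 of \cite{hel}. We include the proof because we need to control one component of the isomorphism.

\begin{lem}\label{lhel}
Let $\A$ be an idempotent complete additive category, and let $\B\subset\A$ be a full additive subcategory closed under direct summands. Suppose that $u\colon X\to Y$ becomes invertible in $\A/\B$.

Then there exist $P,P'\in\B$ and an isomorphism $X\oplus P'\to Y\oplus P$ whose component $X\to Y$ is $u$.
\end{lem}
\begin{proof}
Choose $v\colon Y\to X$ such that $1-vu=\beta\alpha$ for some $\alpha\colon X\to P$ and $\beta\colon P\to X$ with $P\in\B$. Then $(u,\alpha)\colon X\to Y\oplus P$ has the retraction $(v,\beta)$. Hence it extends to an isomorphism $X\oplus P'\to Y\oplus P$ for some $P'\in\A$. Since $(u,\alpha)$ is invertible in $\A/\B$, the object $P'$ vanishes there. So $P'$ is a summand of an object of $\B$.
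\end{proof}

\begin{lem}\label{lar}
I There exists an odd positive multiple $m$ of $3$ such that the field $F=E(\mu_m)$ and its ring of integers $S$ satisfy the following conditions:

(i) $\Gal(F/E)$ is not cyclic;

(ii) $N_{F/E}(S^\times)\subset (R^\times)^2$.

For $E=\Q$ one can take $m=15$.

II For such an $m$ put $S_\p=R_\p\otimes_RS=\prod_{\PP|\p}S_\PP$.

1. There are at least two primes $\PP$ of $S$ above $\p$. The natural map from the group ring $R_\p[\mu_m]$ to $S_\p$ is the projection onto a direct factor.

2. Suppose that $\p$ is ramified over $2$. Then there is a homomorphism $\Theta\colon S_\p^\times\to\{\pm1\}$ that factors through $(S_\p/2S_\p)^\times$ and is trivial on $S^\times$, and there is a $t\in\p S_\p$ with $\Theta(1-t+t^2)=-1$.
\end{lem}
\begin{proof}
I The group $R^\times/(R^\times)^2$ is finite. For a representative $r$ of each non-trivial class choose a prime $\q$ of $R$ that is inert in $E(\sqrt r)$ and lies over an odd prime $q$ unramified in $E$. Then $r$ is not a square modulo $\q$. Choose also two distinct odd primes $q_1,q_2$ unramified in $E$. Let $m$ be an odd common multiple of $3$, $q_1$, $q_2$, and all the $q$.

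Comparing ramification we get $E\cap\Q(\mu_{q_1q_2})=\Q$. So $\Gal(F/E)$ surjects onto the non-cyclic group $(\Z/q_1q_2)^\times$, which gives (i).

The ramification index $e$ of $F/E$ at each chosen $\q$ is a multiple of $q-1$, hence even. For $s\in S^\times$, the residue of $N_{F/E}(s)$ modulo $\q$ is the determinant of $s$ on $S/\q S$. This is an $e$-th power, hence a square. So $N_{F/E}(s)$ is not in the class of any of the $r$, which gives (ii).

For $E=\Q$ and $m=15$, the group $(\Z/15)^\times$ is not cyclic, and all units have norm $1$ since $F$ is totally imaginary.

II 1. Since $m$ is odd, $F/E$ is unramified at $\p$. So the decomposition group is cyclic, and it is a proper subgroup by (i). The group ring $R_\p[\mu_m]$ is finite \'etale over $R_\p$, hence a product of discrete valuation rings. As $E_\p\otimes_EF$ is a quotient of the group ring $E_\p[\mu_m]$, its maximal order $S_\p$ is the product of some of these factors.

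2. The group $(R_\p/2R_\p)^\times$ has even order, because $\p R_\p\ne 2R_\p$. Let $\theta$ be a character of order $2$ of this group, and put $\Theta=\theta\circ N_{S_\p/R_\p}$. Then $\Theta$ factors through $(S_\p/2S_\p)^\times$, and it is trivial on $S^\times$ by (ii).

The norm of an unramified extension is surjective on units, so $\Theta\neq1$. Since $(S_\p/\p S_\p)^\times$ has odd order, $\Theta$ is non-trivial on $1+\p S_\p$. Finally, the map $t\mapsto t^2-t$ from the finite set $\p S_\p/2S_\p$ to itself is injective: the difference of its values at $t$ and $t'$ is $(t-t')(t+t'-1)$, and the second factor is a unit. Hence this map is surjective, and the required $t$ exists.
\end{proof}

We fix $m$, $F$, $S$, and two distinct primes $\PP_1,\PP_2$ above $\p$ for the rest of the paper. If $\p$ is ramified, we also fix $\Theta$ and $t$.

\subsection{Ranks and determinants on permutation lattices}\label{sinv}

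In this subsection we are given a Galois extension $K/k$ with group $Q_8$, a cyclic extension $K'/k$ of degree $m$ with group $C$, and an isomorphism $\psi\colon C\to\mu_m\subset F^\times$. The degrees being coprime, we have $\Gal(KK'/k)=Q_8\times C$. Since $-1=\omega^2+\omega^4$ is a sum of two squares in $F$, the representation $\chi$ is defined over $F$. So $\rho=\chi\otimes\psi$ is an absolutely irreducible representation of $\Gamma$ over $F$. It is faithful on $Q_8\times C$.

\begin{defi}\label{dmult}
For $\Lambda$ in $\Lat(R)$ or in $\Lat(R_\p)$, put $\Lambda^\rho=\Hom_{F[\Gamma]}(\rho,F\otimes_R\Lambda)$. For an endomorphism $f$ of $\Lambda$, let $\dr f$ be its determinant on $\Lambda^\rho$.

In the first case $\Lambda^\rho$ is an $F$-vector space. In the second case it is a module over $\prod_{\PP|\p}F_\PP$, the determinant is taken componentwise, and we write $d_\PP(\Lambda)$ for the dimension of the $\PP$-component.
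\end{defi}

If $f$ is an automorphism, then $f$ and $f^{-1}$ are integral over the coefficient ring. So $\dr f$ lies in $S^\times$ in the first case, and in $S_\p^\times$ in the second.

\begin{pr}\label{pperm}
1. If $P\in\Perm(R_\p)$, then all the $d_\PP(P)$ are even, and for every automorphism $f$ of $P$ the unit $\dr f$ is a square modulo $2S_\p$.

2. If two automorphisms $f,f'$ of $\Lambda\in\Lat(R_\p)$ become equal in the quotient $\Lat(R_\p)/\Perm(R_\p)$, then $\dr f'/\dr f$ is a square modulo $2S_\p$.
\end{pr}
\begin{proof}
1. Fix $\PP$ and put $D=S_\PP$. In $D\otimes_{R_\p}P$ take the invariants under the kernel of $\Gamma\to Q_8\times C$. The result is a summand of a permutation $D[Q_8\times C]$-lattice, since the invariants in a permutation lattice have a basis of orbit sums. Let $P_1$ be its $\psi$-eigenspace for $C$. As $m\in D^\times$, this is a summand of a permutation $D[Q_8]$-lattice. It is functorial in $P$, and the $\PP$-component of $P^\rho$ is the multiplicity space of $\chi$ in $F_\PP\otimes_DP_1$.

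The ring $D[Q_8]$ is local, so its cyclic modules $D[Q_8/H]$ are indecomposable. By the Krull--Schmidt theorem $P_1$ is a direct sum of such modules. Every non-trivial subgroup $H$ contains $z$. Hence the sublattice of $P_1$ on which $z=-1$ is free, say of rank $s$, over the local ring
$$A=D[Q_8]/(1+z)=D\oplus Di\oplus Dj\oplus Dij.$$
We have $F_\PP\otimes_DA\cong\chi\oplus\chi$, so $d_\PP(P)=2s$.

The automorphism $f$ acts on $A^s$ by an invertible matrix. Since $A$ is local, this matrix is a product of elementary and diagonal ones. Elementary matrices are unipotent and contribute $1$ to the determinant. A diagonal entry $a_0+a_1i+a_2j+a_3ij$ contributes its reduced norm
$$a_0^2+a_1^2+a_2^2+a_3^2\equiv(a_0+a_1+a_2+a_3)^2\pmod{2D}.$$

2. Write $f^{-1}f'=1+\beta\alpha$ with $\alpha\colon\Lambda\to P$, $\beta\colon P\to\Lambda$, and $P\in\Perm(R_\p)$. Then $1+\alpha\beta$ is an automorphism of $P$, with inverse $1-\alpha(1+\beta\alpha)^{-1}\beta$. Since $\dr(1+\beta\alpha)=\dr(1+\alpha\beta)$, assertion 1 applies.
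\end{proof}

Next we compare these local restrictions with the global ones. Put
$$\mathcal{K}=\ker\bigl(K_0(\Perm(R))\to K_0(\Lat(R))\bigr).$$

\begin{pr}\label{pinv}
I The category $\Lat(R_\p)/\Perm(R_\p)$ is idempotent complete. The formula
$$\varepsilon_\rho(\Lambda)=d_{\PP_1}(\Lambda)+d_{\PP_2}(\Lambda)\bmod 2$$
defines a homomorphism from its $K_0$ to $\Z/2$. We have $\varepsilon_\rho(\Lambda_\p)=0$ for every $\Lambda\in\Lat(R)$.

II Suppose that $\p$ is ramified. Then there is a homomorphism $\delta_\rho\colon\mathcal{K}\to\{\pm1\}$ with the following property. Let $P,P'\in\Perm(R)$ and $\Lambda\in\Lat(R)$, and let $\Phi\colon\Lambda\oplus P'\to\Lambda\oplus P$ be an isomorphism whose component $u\colon\Lambda\to\Lambda$ is invertible on $\Lambda_\p$. Then
\begin{equation}\label{edelta}
\delta_\rho([P]-[P'])=\Theta(\dr u).
\end{equation}
\end{pr}
\begin{proof}
I Endomorphism rings in $\Lat(R_\p)$ are finite over the complete local ring $R_\p$. So idempotents lift modulo any two-sided ideal, and the quotient category is idempotent complete.

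If two lattices are isomorphic in the quotient, then by Lemma \ref{lhel} they become isomorphic after adding objects of $\Perm(R_\p)$. Hence $\varepsilon_\rho$ is well defined by Proposition \ref{pperm}(1). It is clearly additive. For $\Lambda\in\Lat(R)$ all the $d_\PP(\Lambda_\p)$ are equal to $\dim_F\Lambda^\rho$, so $\varepsilon_\rho(\Lambda_\p)=0$.

II Let $[P]-[P']\in\mathcal{K}$. Choose $\Lambda\in\Lat(R)$ and any isomorphism $\Phi\colon\Lambda\oplus P'\to\Lambda\oplus P$. By the Krull--Schmidt theorem there is an isomorphism $g\colon P_\p\to P'_\p$. Put
$$\delta(P,P')=\Theta\bigl(\dr((1\oplus g)\circ\Phi_\p)\bigr).$$

This does not depend on $g$, by Proposition \ref{pperm}(1). It does not change if we add a summand to $\Lambda$ and extend $\Phi$ by the identity. So in comparing two choices of $(\Lambda,\Phi)$ we may assume that they have the same $\Lambda$. The two isomorphisms then differ by an automorphism of $\Lambda\oplus P'$. Its determinant lies in $S^\times$, where $\Theta$ is trivial.

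Thus $\delta(P,P')$ depends only on the isomorphism classes of $P$ and $P'$. It is multiplicative in direct sums of pairs, and $\delta(P,P)=1$. If $[P]-[P']=[P_1]-[P_1']$, then $P\oplus P_1'\oplus P''\cong P_1\oplus P'\oplus P''$ for some $P''\in\Perm(R)$. Therefore
\begin{align*}
\delta(P,P')&=\delta(P\oplus P_1'\oplus P'',\ P'\oplus P_1'\oplus P'')\\
&=\delta(P_1\oplus P'\oplus P'',\ P_1'\oplus P'\oplus P'')=\delta(P_1,P_1').
\end{align*}
So $\delta$ defines a homomorphism $\delta_\rho$ on $\mathcal{K}$.

Finally, suppose that $u$ is invertible on $\Lambda_\p$. Then $(1\oplus g)\circ\Phi_\p$ and $u\oplus1$ are automorphisms of $\Lambda_\p\oplus P'_\p$ that agree modulo $\Perm(R_\p)$. Hence (\ref{edelta}) follows from Proposition \ref{pperm}(2).
\end{proof}

\section{Effective and birational Chow motives}\label{smot}

In \S\ref{sex} we attach lattices to motives and construct two examples. In \S\ref{smain} we evaluate the invariants of \S\ref{slat} on them. Throughout this section $K/k$ is a Galois extension with group $Q_8$.

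\subsection{Curve classes; a toric fourfold and a cubic surface}\label{sex}

For a smooth projective $X$, let $\N(X)$ be the group of $1$-cycles on $\bar X$ modulo numerical equivalence. It is free of finite rank, and $\Gamma$ acts on it with open kernel. Correspondences act on these groups, so after tensoring with $R$ we obtain an $R$-linear functor
$$\N\colon\che_R\to\Lat(R).$$
For a smooth projective $Y$, the lattice $\N(\LL\otimes M(Y))$ is given by the zero-cycles on $\bar Y$ modulo numerical equivalence. This is the permutation lattice $R[\pi_0(\bar Y)]$. Hence
\begin{equation}\label{eperm}
\N(\LL\che_R)\subset\Perm(R).
\end{equation}

\begin{defi}\label{dpair}
A \emph{quaternionic pair} is a motive $M\in\che_\Z$ with an automorphism $\sigma$ such that $\sigma^3=1$ and the following conditions hold.

(i) The base change $M_K$ is isomorphic to a finite sum $\bigoplus_l\LL^{\otimes n_l}$ with all $n_l\ge1$. In particular, $\Gamma$ acts on $\N(M)$ through $Q_8$.

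(ii) The multiplicity $a$ of $\chi$ in the $\omega$-eigenspace of $\sigma$ on $\N(M)\otimes\CC$ is odd.

We say that the pair has \emph{level one} if all the $n_l$ are equal to $1$.
\end{defi}

By complex conjugation, $a$ does not depend on the choice of $\omega$.

\begin{pr}\label{pex}
1. A quaternionic pair exists for every $K/k$.

2. Suppose that $\operatorname{char}k\ne2,3$, that $\omega\in k$, and that $K$ is the $3$-division field of an elliptic curve over $k$. Then there is a quaternionic pair of level one in which $M$ is a summand of the motive of a cubic surface.
\end{pr}
\begin{proof}
1. Let $\mathcal{O}$ be the Hurwitz order in the rational quaternions. Let $Q_8$ act on it by left multiplication, and let $\sigma$ act by right multiplication by $(-1+i+j+ij)/2$, which has order $3$. This gives an action of $G=Q_8\times\langle\sigma\rangle$. The representation $\chi\otimes\omega$ of $G$ occurs exactly once in $\mathcal{O}\otimes\CC\cong M_2(\CC)$.

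A lattice with an action of a finite group admits an invariant smooth projective fan \cite{chs}. So the split torus with character lattice $\mathcal{O}$ has a smooth projective toric compactification $X_0$ on which $G$ acts. Let $X=(X_0\times\Spec K)/Q_8$ be its twist by $K/k$. Then $\sigma$ acts on $X$ and fixes the rational point $x_0$ given by the unit of the torus. This point gives a $\sigma$-invariant decomposition $M(X)=\one\oplus M$. The variety $X_K$ is a split smooth projective toric variety, hence cellular. So its motive is a sum of powers of $\LL$ in which $\one$ occurs once, and (i) holds.

There is a $G$-equivariant exact sequence
$$0\to\mathcal{O}\to\Z[\text{rays of the fan}]\to\Pic\bar X\to0.$$
Every non-trivial subgroup $H\subset G$ contains $z$ or $\sigma$, and these elements act on $\chi\otimes\omega$ by scalars different from $1$. By Frobenius reciprocity, the multiplicity of $\chi\otimes\omega$ in $\CC[G/H]$ is $0$ for $H\ne1$ and $2$ for $H=1$. So its multiplicity is even in the middle term, and odd in $\Pic\bar X$. Since $\N(M)=\N(X)$ is dual to $\Pic\bar X$, and rational representations of $G$ are self-dual, (ii) holds.

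2. Let the elliptic curve be given by $f=y^2v-x^3-c_1xv^2-c_0v^3=0$. Let $X\subset\mathbb{P}^3$ be the smooth cubic surface $w^3=f(x,y,v)$, and let $\sigma$ multiply $w$ by $\omega$. The $\sigma$-fixed point $x=v=w=0$ gives an invariant decomposition $M(X)=\one\oplus M\oplus\LL^{\otimes2}$.

The flexes of the curve are its nine $3$-torsion points. On the tangent at a flex $(x_1:y_1:1)$ the form $f$ restricts to $-(x-x_1v)^3$, and on the tangent $v=0$ at the origin it restricts to $-x^3$. So three lines of $\bar X$ lie over each of these tangents, and all $27$ lines are defined over $K$. Hence $X_K$ is the blow-up of $\mathbb{P}^2$ at six rational points, and $M_K\cong\LL^{\oplus7}$.

The quotient of $X$ by $\sigma$ is $\mathbb{P}^2$. So the $\sigma$-invariants in $\N(M)\otimes\CC=\Pic\bar X\otimes\CC$ are spanned by the hyperplane class, and the two other eigenspaces are complex conjugate of dimension $3$. The element $z$ moves some flex, hence some line, hence some class in $\Pic\bar X$. Therefore $\chi$ occurs in the $\omega$-eigenspace. For reasons of dimension, $a=1$.
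\end{proof}

\subsection{The main theorem}\label{smain}

We write $\Ann[\LL]$ for the annihilator of $[\LL]$ in $K_0(\che_R)$.

\begin{theo}\label{tmain}
I Suppose that $k$ has a Galois extension $K$ with group $Q_8$, and $r\ge1$ distinct cyclic extensions $K_1,\dots,K_r\subset\bar k$ of degree $m$. (Recall that one can take $m=15$ for $R=\Z$.)

1. The cokernel of $K_0(\che_R)\to K_0(\chb_R)$ surjects onto $(\Z/2)^r$. In particular, $\che_R/\LL\che_R$ is not idempotent complete.

2. If $2$ ramifies in $R$, then $\Ann[\LL]$ surjects onto $(\Z/2)^r$.

3. Suppose that $2$ ramifies in $R$, and that $K/k$ is as in Proposition \ref{pex}(2). Then there are a smooth projective surface $Y$ and Artin motives $N,N'\in\che_R$ such that
$$M(Y)\oplus(\LL\otimes N)\cong M(Y)\oplus(\LL\otimes N'),$$
while $N\oplus Z\not\cong N'\oplus Z$ for every $Z\in\che_R$.

II If $k$ is Hilbertian, then the hypotheses of part I hold for every $r$. Hence the cokernel in I.1 is not finitely generated, and the same is true of the group $\Ann[\LL]$ if $2$ ramifies in $R$.
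\end{theo}
\begin{proof}
I Put $C_j=\Gal(K_j/k)$, choose isomorphisms $\psi_j\colon C_j\to\mu_m$, and put $\rho_j=\chi\otimes\psi_j$. Let $(M,\sigma)$ be a quaternionic pair. We extend the coefficients to $R$ and put
$$M_j=M\otimes M(\Spec K_j),\qquad\Lambda_j=\N(M_j),\qquad H_j=\langle\sigma\rangle\times C_j.$$
Since $C_j$ is abelian, its Galois action on the geometric points of $\Spec K_j$ is induced by automorphisms of $\Spec K_j$. In this way the commutative ring $R[H_j]$ acts on $M_j$.

{\bf The motives $M_j$ are birationally killed by $8$.} Regarding $K$-varieties as $k$-varieties gives a functor on motives that sends the base change of a motive $N$ to $N\otimes M(\Spec K)$. So condition (i) of Definition \ref{dpair} gives
$$M\otimes M(\Spec K)\cong\bigoplus_l\LL^{\otimes n_l}\otimes M(\Spec K).$$
The composite $\one\to M(\Spec K)\to\one$ of the transfer with the structure map is $8$. Therefore
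\begin{equation}\label{e8}
8\cdot\mathrm{id}_{M_j}\text{ factors through }\bigoplus_l\LL^{\otimes n_l}\otimes M(\Spec KK_j)\in\LL\che_R.
\end{equation}
Thus $(R/8R)[H_j]$ acts on $M_j$ in $\che_R/\LL\che_R$. By (\ref{eperm}), $8\cdot\mathrm{id}_{\Lambda_j}$ factors through an object of $\Perm(R)$.

{\bf The multiplicity spaces.} We have $\Lambda_j\cong\N(M)\otimes_R R[C_j]$, and $\Gamma$ acts on it through $\Gal(KK_j/k)$. The representation $\rho_i$ is faithful on $\Gal(KK_i/k)$, and $KK_i\neq KK_j$ for $i\ne j$. Hence
\begin{equation}\label{eorth}
\Lambda_j^{\rho_i}=0\quad\text{for }i\ne j.
\end{equation}
The space $\Lambda_j^{\rho_j}$ is the multiplicity space of $\chi$ in $F\otimes_R\N(M)$. An element $c\in C_j$ acts on it by the scalar $\psi_j(c)$. The operator $\sigma$ is diagonalizable on it, and its eigenvalues $\omega,\omega^2,1$ have multiplicities $a,a,b$ for some $b$. Here $a$ is odd by assumption. The number $b$ is even, since the $\sigma$-invariants form a representation of $Q_8$ defined over $\Q$.

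{\bf Proof of assertion 1.} By (\ref{eperm}) and Proposition \ref{pinv}(I), the functor $N\mapsto\N(N)_\p$ induces a functor
$$\chb_R\to\Lat(R_\p)/\Perm(R_\p).$$
Composing with the $\varepsilon_{\rho_i}$ we get a homomorphism $\varepsilon\colon K_0(\chb_R)\to(\Z/2)^r$. By the same proposition it vanishes on the classes of effective motives. It remains to prove that $\varepsilon$ is surjective.

Fix $j$. By Lemma \ref{lar}(II.1) there is an idempotent $e'\in R_\p[C_j]$ that $\psi_j$ maps to the unit of the factor $S_{\PP_1}$ of $S_\p$. Let $c\in C_j$ satisfy $\psi_j(c)=\omega$. Put $\tau=\sigma c^{-1}$ and
$$e=e'\cdot\frac{1+\tau+\tau^2}{3}\in R_\p[H_j].$$
This is an idempotent. On $(\Lambda_{j,\p})^{\rho_j}$ it is the projection onto the $\omega$-eigenspace of $\sigma$ in the $\PP_1$-component. So, with respect to $\rho_j$,
$$d_{\PP_1}(e\Lambda_{j,\p})=a,\qquad d_{\PP_2}(e\Lambda_{j,\p})=0.$$

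The ring $R_\p/8R_\p$ is a direct factor of $R/8R$, so $e$ determines an idempotent $\bar e\in(R/8R)[H_j]$. By (\ref{e8}), $\bar e$ cuts out a summand $B_j$ of $M_j$ in $\chb_R$. Any lift of $\bar e$ to $R[H_j]$ is congruent to $e$ modulo $8R_\p[H_j]$. Hence the image of $B_j$ in $\Lat(R_\p)/\Perm(R_\p)$ is isomorphic to $e\Lambda_{j,\p}$. Since $a$ is odd, (\ref{eorth}) shows that $\varepsilon([B_j])$ is the $j$-th basis vector.

{\bf Proof of assertion 2.} By (\ref{eperm}), the formula $\nu([N])=[\N(\LL\otimes N)]$ defines a homomorphism $\nu\colon K_0(\che_R)\to K_0(\Perm(R))$. The image of $\nu(y)$ in $K_0(\Lat(R))$ is $\N([\LL]y)$, so $\nu$ maps $\Ann[\LL]$ into $\mathcal{K}$. We prove that
$$(\delta_{\rho_i}\circ\nu)_{1\le i\le r}\colon\Ann[\LL]\to\{\pm1\}^r$$
is surjective.

Fix $j$, and let $J$ be the product of all primes of $R$ above $2$. The map $\psi_j\colon R[C_j]\to S_\p/2S_\p$ is surjective by Lemma \ref{lar}(II.1), and $JS_\p=\p S_\p$. So there is a $\pi\in JR[C_j]$ such that $s=\psi_j(\pi)$ is congruent to $t$ modulo $2S_\p$. Consider the endomorphism
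$$u=1+\pi\sigma$$
of $M_j$. Since $\pi$ is nilpotent modulo $8$, the element $u$ is invertible in $(R/8R)[H_j]$. Hence it is an automorphism of $M_j$ in $\che_R/\LL\che_R$. Lemma \ref{lhel} gives $N,N'\in\che_R$ and an isomorphism
\begin{equation}\label{eiso}
M_j\oplus(\LL\otimes N')\longrightarrow M_j\oplus(\LL\otimes N)
\end{equation}
whose component $M_j\to M_j$ is $u$. Thus $y_j=[N]-[N']$ belongs to $\Ann[\LL]$.

Now apply $\N$ to (\ref{eiso}). The endomorphism $u$ is invertible on $\Lambda_{j,\p}$, being congruent to $1$ modulo $\p$. So we may use (\ref{edelta}). For $i\ne j$ it gives $\delta_{\rho_i}(\nu(y_j))=1$, by (\ref{eorth}). For $i=j$ we have
$$\operatorname{det}_{\rho_j}u=(1+s\omega)^a(1+s\omega^2)^a(1+s)^b=(1-s+s^2)^a(1+s)^b.$$
Since $a$ is odd and $b$ is even, $\delta_{\rho_j}(\nu(y_j))=\Theta(1-t+t^2)=-1$.

{\bf Proof of assertion 3.} Take the pair of level one given by Proposition \ref{pex}(2), and let $X$ be the corresponding cubic surface. By (\ref{e8}), $8\cdot\mathrm{id}_{M_1}$ factors through the product of $\LL$ with an Artin motive. So in the preceding argument we may apply Lemma \ref{lhel} to the subcategory of such products. We obtain (\ref{eiso}) for $j=1$, with Artin motives $N,N'$ such that $[N]\ne[N']$ in $K_0(\che_R)$. Put $Y=X\times\Spec K_1$, and add the complement of $M_1$ in $M(Y)$ to both sides.

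II Over a Hilbertian field every finite abelian group is a Galois group, and every finite split embedding problem with abelian kernel has a proper solution (\cite{fj}, Chapter 16). The groups $(\Z/m)^r$ give the required cyclic extensions. The group $Q_8$ is a quotient of $\Z/4\rtimes\Z/4$, so it is a Galois group too.
\end{proof}

\begin{rema}\label{rlim}
1. The functor $\N$ factors through numerical equivalence. So the theorem and its proof remain valid for motives modulo algebraic or numerical equivalence.

2. The birational motives $B_j$ are killed by $8$. In the setting of Proposition \ref{pex}(2) they can be taken to be summands of motives of surfaces.

3. If $2$ is unramified in $R$, then $S_\p/2S_\p$ is a product of finite fields of characteristic $2$, and all its units are squares. The determinant statement of Proposition \ref{pperm} is then empty. This is why our argument leaves question (B) open for $R=\Z$. Both invariants depend on the Galois action and on the prime $2$, so they give no information when $k$ is algebraically closed or when $2$ is inverted in the coefficients.
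\end{rema}

\section{Consequences for Voevodsky's motives}\label{sdm}

In this section $\operatorname{char}k=0$ and $R=\Z$. In \S\ref{srec} we state the results on weight structures and on $K$-theory that we use. In \S\ref{sneg} we combine them with Theorem \ref{tmain}.

\subsection{The Chow weight structure and localization}\label{srec}

Let $\dme\subset DM_{gm}$ be the categories of effective and of all geometric motives over $k$, as defined in \cite{voe}. The functor $\LL\otimes-$ is fully faithful on $\dme$ (Theorem 4.3.1 of \cite{voe}). So its essential image $\LL\dme$ is a thick subcategory equivalent to $\dme$. Let $\dmb$ be the idempotent completion of the Verdier quotient $\dme/\LL\dme$; this is the category of triangulated birational motives of \cite{ks2}. We give all these categories their usual enhancements as small stable $\infty$-categories. For triangulated categories, $K_0$ is defined using distinguished triangles.

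\begin{pr}\label{prec}
1. The categories $\dme$ and $\dmb$ have bounded weight structures with hearts $\che_\Z$ and $\chb_\Z$. The functor $\dme\to\dmb$ restricts to the natural functor between the hearts.

2. If a triangulated category has a bounded weight structure with idempotent complete heart, then the inclusion of the heart induces an isomorphism on $K_0$.

3. There is an exact sequence
$$K_0(\dme)\to K_0(\dmb)\to K_{-1}(\LL\dme)\to K_{-1}(\dme).$$

4. If the homotopy category of a small stable $\infty$-category $\mathcal{C}$ has a bounded $t$-structure, then $K_{-1}(\mathcal{C})=0$.
\end{pr}
\begin{proof}
1. For $\dme$ see \S6.5 of \cite{bon}. The weight structure descends to the Verdier quotient by Proposition 8.1.1 of \cite{bon}, and extends to the idempotent completion by Proposition 5.2.2 of that paper. See also \cite{ks2}.

2. This is Theorem 5.3.1 of \cite{bon}.

3. This is part of the localization sequence for non-connective $K$-theory; see \cite{sch} and \S9 of \cite{bgt}.

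4. This is Theorem 1.1 of \cite{agh}.
\end{proof}

\subsection{Negative \texorpdfstring{$K$}{K}-theory and \texorpdfstring{$t$}{t}-structures}\label{sneg}

\begin{theo}\label{tdm}
Let $k$ be a field of characteristic zero that has a Galois extension with group $Q_8\times\Z/15$.

1. The functor $\dme\to\dmb$ is not essentially surjective. Equivalently, $\dme/\LL\dme$ is not idempotent complete.

2. The kernel of $K_{-1}(\dme)\to K_{-1}(DM_{gm})$ is non-zero. If $k$ is Hilbertian, then this kernel is not finitely generated.

3. There is no bounded $t$-structure on $\dme$.

In particular, all of this holds for every number field.
\end{theo}
\begin{proof}
Let $V$ be the cokernel of $K_0(\dme)\to K_0(\dmb)$. By Proposition \ref{prec}(1,2), it is isomorphic to the cokernel of $K_0(\che_\Z)\to K_0(\chb_\Z)$. So Theorem \ref{tmain} shows that $V\ne0$, and that $V$ is not finitely generated if $k$ is Hilbertian. This proves assertion 1.

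Identify $\LL\dme$ with $\dme$. Proposition \ref{prec}(3) then identifies $V$ with the kernel of the endomorphism of $K_{-1}(\dme)$ induced by $\LL\otimes-$. This functor is an autoequivalence of $DM_{gm}$, so $V$ maps to zero in $K_{-1}(DM_{gm})$. This proves assertion 2.

In particular $K_{-1}(\dme)\ne0$, and assertion 3 follows from Proposition \ref{prec}(4).
\end{proof}

\begin{rema}
Assertion 3 assumes no compatibility of the $t$-structure with twists, tensor products, realizations, or weights. It concerns the effective category only. The classes we construct vanish in $K_{-1}(DM_{gm})$, and we do not know whether that group is zero.
\end{rema}

\begin{thebibliography}{99}

\bibitem{agh} B. Antieau, D. Gepner, J. Heller, $K$-theoretic obstructions to bounded $t$-structures, Invent. Math. 216 (2019), 241--300.

\bibitem{bgt} A. Blumberg, D. Gepner, G. Tabuada, A universal characterization of higher algebraic $K$-theory, Geom. Topol. 17 (2013), 733--838.

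\bibitem{bon} M. Bondarko, Weight structures vs. $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general), J. K-Theory 6 (2010), 387--504.

\bibitem{bor} L. Borisov, The class of the affine line is a zero divisor in the Grothendieck ring, J. Algebraic Geom. 27 (2018), 203--209.

\bibitem{chs} J.-L. Colliot-Th\'el\`ene, D. Harari, A. Skorobogatov, Compactification \'equivariante d'un tore (d'apr\`es Brylinski et K\"unnemann), Expo. Math. 23 (2005), 161--170.

\bibitem{cs} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, La $R$-\'equivalence sur les tores, Ann. Sci. \'Ecole Norm. Sup. (4) 10 (1977), 175--229.

\bibitem{cr} C. Curtis, I. Reiner, Methods of representation theory, vol. II, Wiley, 1987.

\bibitem{fj} M. Fried, M. Jarden, Field arithmetic, third edition, Springer, 2008.

\bibitem{gil} S. Gille, Permutation modules and Chow motives of geometrically rational surfaces, J. Algebra 440 (2015), 443--463.

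\bibitem{gs} H. Gillet, C. Soul\'e, Descent, motives and $K$-theory, J. Reine Angew. Math. 478 (1996), 127--176.

\bibitem{hel} A. Heller, The loop-space functor in homological algebra, Trans. Amer. Math. Soc. 96 (1960), 382--394.

\bibitem{ks1} B. Kahn, R. Sujatha, Birational motives, I: pure birational motives, Ann. K-Theory 1 (2016), 379--440.

\bibitem{ks2} B. Kahn, R. Sujatha, Birational motives, II: triangulated birational motives, Int. Math. Res. Not. (2017), 6778--6831.

\bibitem{kim} S.-I. Kimura, Chow groups are finite dimensional, in some sense, Math. Ann. 331 (2005), 173--201.

\bibitem{ll} M. Larsen, V. Lunts, Motivic measures and stable birational geometry, Mosc. Math. J. 3 (2003), 85--95.

\bibitem{lss} H.-Y. Lin, P. Sechin, E. Shinder, Tate-stable equivalence of motives, preprint, arXiv:2612.40983.

\bibitem{ls} H.-Y. Lin, E. Shinder, Motivic invariants of birational maps, Ann. of Math. (2) 199 (2024), 445--478.

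\bibitem{poo} B. Poonen, The Grothendieck ring of varieties is not a domain, Math. Res. Lett. 9 (2002), 493--497.

\bibitem{sch} M. Schlichting, Negative $K$-theory of derived categories, Math. Z. 253 (2006), 97--134.

\bibitem{ser} J.-P. Serre, Linear representations of finite groups, Springer, 1977.

\bibitem{sos} V. Sosnilo, Theorem of the heart in negative $K$-theory for weight structures, Doc. Math. 24 (2019), 2137--2158.

\bibitem{voe} V. Voevodsky, Triangulated categories of motives over a field, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. 143, Princeton University Press, 2000, 188--238.

\end{thebibliography}

\end{document}
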